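\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Vir}{\mathcal{V}\mathrm{ir}}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}

\title{A Short Proof of the Existence, Uniqueness and $\mathrm{PSL}_2$-Symmetry\\ of the $W_{p,q}$ Triplet Vertex Operator Algebra}
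\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p,q\geq 2$ be coprime. McRae and Sopin proved that there is exactly one vertex operator algebra which has the Virasoro decomposition of the triplet algebra $W_{p,q}$ and whose Virasoro socle is a simple ideal, and that its automorphism group is $\PSL$. We give a short algebraic proof of the whole theorem, without tensor categories or screening operators. Two singular vectors give an upper bound on Virasoro fusion rules, and this bound shows that the vacuum and the Virasoro socle of a lattice vertex operator algebra generate a subalgebra with the right decomposition. A dimension count then shows that the structure maps on multiplicity spaces are invertible. Using their inverses, we build a commutative algebra whose characters are the homomorphisms between two such vertex operator algebras. Uniqueness follows from the Nullstellensatz, and a second dimension count identifies this algebra with the coordinate ring of $\SO_3(\C)$.
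\end{abstract}

\section{Introduction}

For coprime $p,q\in\Z_{\geq 2}$, the triplet vertex operator algebra (VOA) $W_{p,q}$ of central charge $c_{p,q}=1-\frac{6(p-q)^2}{pq}$ underlies a logarithmic extension of the $(p,q)$ minimal model. Feigin, Gainutdinov, Semikhatov and Tipunin \cite{FGST} defined it as the joint kernel of two screening operators on a rank one lattice VOA. It is $C_2$-cofinite but not simple \cite{AM,TW}, and as a module for the Virasoro algebra $\Vir$ it has the form
\begin{equation}\label{eq:decomp}
W_{p,q}\cong V_{c_{p,q}}\oplus\bigoplus_{n=2}^\infty(2n-1)\cdot\cL_{2np-1,1}.
\end{equation}
Here $V_{c_{p,q}}$ is the universal Virasoro VOA and $\cL_{2np-1,1}$ is the simple module of lowest weight $(np-1)(nq-1)$. The main theorem of McRae and Sopin \cite[Theorem 4.6]{MS} says that, up to isomorphism, exactly one VOA has the form \eqref{eq:decomp} and has $\bigoplus_{n\geq1}(2n-1)\cdot\cL_{2np-1,1}$ as a simple ideal. It also says that the automorphism group of this VOA is $\PSL$, and that this group acts irreducibly on each multiplicity space. The purpose of this paper is to give a short proof of all these assertions.

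We begin with the earlier approaches. For the simple triplet algebras, which correspond to $q=1$, the automorphism group was found in \cite{ALM}. For $p,q\geq2$, the proof in \cite{MS} takes place in the braided tensor category of $C_1$-cofinite Virasoro modules \cite{CJORY}. It computes tensor products of the simple summands in \eqref{eq:decomp} from the fusion of Kac modules \cite{MS-Kac}, proves that a subcategory with a modified unit is rigid, and identifies that subcategory by the Kazhdan--Wenzl classification \cite{KW}. It then obtains a commutative algebra by gluing \cite{CKM}, imports uniqueness from central charge $1$, and transfers the algebra back to the original unit. More recently, Nakano \cite{Na-der} recovered the $\mathfrak{sl}_2$-symmetry from the screening operator definition, refining the derivations of \cite{AM,TW}. His method uses deformed multiple screening operators, Felder complexes, and analytic continuation of Selberg integrals.

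The proof given here needs none of these tools, and it assumes no prior result about $W_{p,q}$. Besides basic VOA theory and textbook algebra, it relies on three classical results of Feigin and Fuchs about $\Vir$-modules, stated below as (F1), (F2) and (F3). The main saving is that we never compute a tensor product, a $6j$-symbol or a structure constant. We prove only an \emph{upper} bound for fusion rules, and the non-vanishing statements we need then follow by counting dimensions.

In Section~\ref{sec:fusion}, we show that the fusion rules of the modules $X_n=\cL_{2(n+1)p-1,1}$ are bounded by those of $\SO_3$. Each $X_n$ has two null vectors, and we compare the roots of the two resulting polynomials. This is the standard method for degenerate Virasoro modules \cite{Wa,Mi}; see also \cite{EF} for modules outside the Kac table.

In Section~\ref{sec:lattice}, we deduce from the bound that the sum of $V_{c_{p,q}}$ and the Virasoro socle of the lattice VOA is closed under vertex operators. This is the subspace singled out by the screening operators in \cite{FGST}. Its vertex operator is injective on the tensor square of its socle, and the same is true in any VOA satisfying the conditions of the theorem. The injectivity argument is due to Dong and Mason \cite[Lemma 3.1]{DM}; see also \cite{Li,DRY}. It is applied to the simple ideal of $W_{p,q}$, for a different purpose, in \cite[Section 5]{MS}.

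Section~\ref{sec:algebra} contains the central step. If $M_n$ is the multiplicity space of $X_n$, the vertex operator gives an injective map
\[
M_m\otimes M_n\longrightarrow M_{|m-n|}\oplus M_{|m-n|+1}\oplus\cdots\oplus M_{m+n}.
\]
Both sides have dimension $(2m+1)(2n+1)$, so the map is invertible. For two VOAs $W$ and $\tW$ of this kind, the inverses define a commutative algebra $B$ whose characters are the homomorphisms $W\to\tW$. Such a character exists by the Nullstellensatz, and for $\tW=W$ we find $B\cong\C[\SO_3]$. The definition of $B$ is modelled on the torsor of isomorphisms between two fiber functors \cite[Section 3]{DeM}, although we use no Tannakian theorem. The idea of deducing algebraic identities from injectivity of vertex operators goes back to Etingof and Kazhdan \cite[Proposition 1.11]{EK}, and our proof that $B$ is commutative is the cocommutativity argument for Hopf actions in \cite{DW,DRY}. The final result is Theorem~\ref{thm:main}.

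\section{A bound on Virasoro fusion rules}\label{sec:fusion}

Fix coprime $p,q\in\Z_{\geq2}$. All $\Vir$-modules below have central charge $c_{p,q}$. Except for the Verma modules in (F2), they are graded by integral $L_0$-eigenvalues, bounded below, with finite-dimensional weight spaces. Our references for VOAs and intertwining operators are \cite{FHL,LL}. Set
\[
h(\lambda)=\frac{\lambda^2-(p-q)^2}{4pq},\qquad h_{r,s}=h(rq-sp),
\]
and let $\cL_{r,s}$ be the simple module of lowest weight $h_{r,s}$. We abbreviate $V=V_{c_{p,q}}$; this module is called $\mathcal{K}_{1,1}$ in \cite{MS}. For $n\geq0$, put
\[
X_n=\cL_{2(n+1)p-1,1}=\cL_{1,2(n+1)q-1},\qquad \lambda_n=2(n+1)pq-p-q,
\]
and fix a lowest weight vector $v_n\in X_n$. Its weight is
\[
h_n=h(\lambda_n)=\bigl((n+1)p-1\bigr)\bigl((n+1)q-1\bigr),
\]
so $0<h_0<h_1<\cdots$. We quote two results from \cite{FF}; see also \cite{IK}.

\begin{itemize}
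\item[(F1)] The module $V$ has exactly one non-zero proper submodule, and it is isomorphic to $X_0$. We identify it with $X_0$.

\item[(F2)] The Verma module of lowest weight $h_{r,s}$, for $r,s\geq 1$, has a singular vector at level $rs$. It is obtained by applying an element $S_{r,s}=L_{-1}^{rs}+\cdots$ of $U\bigl(\bigoplus_{j>0}\C L_{-j}\bigr)$ to the generator. For $\lambda\in\C$, let $L_{-j}$ act on powers of $z$ by
\[
D_j=-z^{1-j}\partial_z+(j-1)h(\lambda)z^{-j}.
\]
Then for all $h\in\C$,
\begin{align*}
S_{r,1}\,z^{\nu}&=\pm\prod_{i=1}^r\bigl(h-h(\lambda+(r+1-2i)q)\bigr)\,z^{\nu-r}, &&\text{where }\nu=h-h(\lambda)-h_{r,1},\\
S_{1,s}\,z^{\nu}&=\pm\prod_{j=1}^s\bigl(h-h(\lambda+(s+1-2j)p)\bigr)\,z^{\nu-s}, &&\text{where }\nu=h-h(\lambda)-h_{1,s}.
\end{align*}
\end{itemize}
The square of the first formula in (F2) is \cite[equation (31)]{Ke}, with the parameters $(t,\lambda,\mu)$ there set equal to $(q/p,-h(\lambda),-\nu)$. The factor with index $m$ in that equation then becomes $(h-h(\lambda+2mq))(h-h(\lambda-2mq))$. The second formula follows by exchanging $p$ and $q$.

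The \emph{image} of an intertwining operator $\Y$ is the span of the coefficients of all the series $\Y(x,z)y$. It is a submodule of the target.

\begin{Theorem}\label{thm:bound}
Let $\Y$ be a non-zero $V$-module intertwining operator of type $\binom{Z}{X_m\,X_n}$, and let $h$ be the lowest weight of its image. Then $\Y(v_m,z)v_n$ has a non-zero component of weight $h$. Moreover, either $h=0$, or $h=h_k$ for some $k$ with $|m-n|\leq k\leq m+n$.
\end{Theorem}

\begin{proof}
We may assume that $Z$ is the image of $\Y$. We may also assume $m\geq n$, since the skew-symmetric operator $e^{zL_{-1}}\Y(x,-z)y$ has the same image as $\Y$ and, up to sign, the same component of weight $h$ on lowest weight vectors.

Let $\phi$ be a non-zero functional on the weight $h$ space of $Z$, extended by zero to the other weight spaces. Then $\phi(L_{-j}Z)=0$ for $j>0$. Take $\lambda=\lambda_m$ in (F2). The commutator formula reads $[L_{-j},\Y(v_m,z)]=-D_j\Y(v_m,z)$, so
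\begin{equation}\label{eq:ward}
\phi\bigl(\Y(v_m,z)L_{-j}y\bigr)=D_j\,\phi\bigl(\Y(v_m,z)y\bigr),\qquad y\in X_n,\quad j>0.
\end{equation}
Similarly, the iterate formula gives
\begin{equation}\label{eq:iterate}
\phi\bigl(\Y(L_{-j}x,z)y\bigr)=-\sum_{i\geq0}\binom{1-j}{i}(-z)^{1-j-i}\phi\bigl(\Y(x,z)L_{i-1}y\bigr),\qquad j>0.
\end{equation}
Write $\phi(\Y(v_m,z)v_n)=Cz^{\nu}$, where $\nu=h-h_m-h_n$. If $C$ were zero, \eqref{eq:ward} and \eqref{eq:iterate} would show that $\phi$ vanishes on the image of $\Y$. Hence $C\neq0$, which is the first assertion.

Now let $r=2(n+1)p-1$ and $s=2(n+1)q-1$. Since $X_n$ is simple, $S_{r,1}v_n=S_{1,s}v_n=0$. By \eqref{eq:ward}, both $S_{r,1}$ and $S_{1,s}$ therefore annihilate $z^\nu$. As $\lambda_m+2(n+1)pq=\lambda_{m+n+1}$, we conclude from (F2) that
\[
h=h(\lambda_{m+n+1}-2iq)=h(\lambda_{m+n+1}-2jp)\qquad\text{for some }1\leq i\leq r,\ 1\leq j\leq s.
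\]
The two arguments of $h(\cdot)$ must be equal or opposite. If they are equal, then $iq=jp$, so $i=lp$ with $1\leq l\leq2n+1$. In this case $h=h_{m+n+1-l}$, and $m-n\leq m+n+1-l\leq m+n$. If they are opposite, then
\[
\lambda_{m+n+1}=iq+jp\leq rq+sp=\lambda_{2n+1}\leq\lambda_{m+n+1}.
\]
This forces $i=r$ and $j=s$, and then $h=h(sp-rq)=h(q-p)=0$.
\end{proof}

A non-zero intertwining operator with target $X_k$ has image $X_k$, whose lowest weight space is $\C v_k$. So the theorem has the following consequence.

\begin{Corollary}\label{cor:bound}
The space of intertwining operators of type $\binom{X_k}{X_m\,X_n}$ is zero unless $|m-n|\leq k\leq m+n$. If it is non-zero, it is spanned by a unique operator $\Y^k_{mn}$ such that
\begin{equation}\label{eq:normal}
\Y^k_{mn}(v_m,z)v_n=z^{h_k-h_m-h_n}\bigl(v_k+O(z)\bigr).
\end{equation}
\end{Corollary}

We set $\Y^k_{mn}=0$ whenever this space is zero.

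\section{A subalgebra of the lattice vertex operator algebra}\label{sec:lattice}

Suppose that $W$ is a VOA of central charge $c_{p,q}$ with the decomposition \eqref{eq:decomp}, that is,
\begin{equation}\label{eq:shape}
W\cong V\oplus\bigoplus_{n=1}^\infty(2n+1)\cdot X_n.
\end{equation}
Its weight zero space is spanned by the vacuum, so the summand $V$ is the subalgebra generated by the conformal vector. By (F1), the sum of the simple $\Vir$-submodules of $W$ is
\[
I=\Soc W\cong\bigoplus_{n=0}^\infty(2n+1)\cdot X_n,
\]
and we have $W=V+I$ and $V\cap I=X_0$. An ideal is called \emph{simple} if it is simple as a $W$-module. It is convenient to replace simplicity of $I$, for the time being, by a condition which is easier to verify.

\begin{Definition}
A VOA $W$ of central charge $c_{p,q}$ is of \emph{triplet type} if it has the decomposition \eqref{eq:shape} and the linear map $I\otimes I\to W((z))$, $x\otimes y\mapsto Y(x,z)y$, is injective.
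\end{Definition}

The source of injectivity is the following form of \cite[Lemma 3.1]{DM}.

\begin{Lemma}\label{lem:DM}
Let $J$ be a simple ideal in a VOA $A$, and assume that $Y(J,z)J\neq0$. Then the map $J\otimes J\to J((z))$, $x\otimes y\mapsto Y(x,z)y$, is injective.
\end{Lemma}

\begin{proof}
Suppose $\sum_{i=1}^rY(x_i,z)y_i=0$, with $x_i,y_i\in J$ and the $y_i$ linearly independent. Let $K$ be the space of $(u_1,\dots,u_r)\in J^r$ such that $\sum_iY(x_i,z)u_i=0$. For such a tuple and $a\in A$, locality gives, for large $N$,
\[
(z-w)^N\sum_iY(x_i,z)Y(a,w)u_i=(z-w)^NY(a,w)\sum_iY(x_i,z)u_i=0.
\]
The sum on the left lies in $J((z))((w))$, a vector space over the field $\C((z))((w))$, so we can cancel $(z-w)^N$. Thus $K$ is an $A$-submodule of $J^r$ containing $(y_1,\dots,y_r)$. By Schur's lemma and the Jacobson density theorem, $K=J^r$. Hence every $x_i$ belongs to $\{x\in J\mid Y(x,z)J=0\}$. This is an ideal properly contained in $J$, so it is zero.
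\end{proof}

Now let $\Lambda$ be the lattice VOA of $\sqrt{2pq}\,\Z$, with Heisenberg modes $a_n$ and conformal vector
\[
\omega=\tfrac12\bigl(a_{-1}^2+\alpha_0a_{-2}\bigr)\mathbf 1,\qquad\alpha_0=\sqrt{2q/p}-\sqrt{2p/q}.
\]
It is a simple VOA of central charge $c_{p,q}$. It is the direct sum of the Fock modules $F_k$ of momentum $k\sqrt{2pq}$, for $k\in\Z$. The lowest weight of $F_k$ is $k(kpq+p-q)$, so the weight zero space of $\Lambda$ is $\C\mathbf 1$. Our last input is part of the description of Fock modules in \cite{FF}; see also \cite[Chapter 8]{IK}, or the case $F_{1,1;2k}$ of the socle series listed in \cite[Section 2.2]{Na-proj}.

\begin{itemize}
\item[(F3)] As a $\Vir$-module, $\Soc F_k\cong\bigoplus_{n\geq|k|}X_n$, and no $X_n$ is a subquotient of $F_k/\Soc F_k$.
\end{itemize}

\begin{Proposition}\label{prop:exist}
The vector $\omega\in\Lambda$ generates a copy of $V$, and $V+\Soc\Lambda$ is a vertex operator subalgebra of $\Lambda$ of triplet type.
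\end{Proposition}

\begin{proof}
By (F3), $\Soc\Lambda\cong\bigoplus_{n\geq0}(2n+1)\cdot X_n$. In particular $\mathbf 1\notin\Soc\Lambda$. The subalgebra generated by $\omega$ is thus a non-simple quotient of $V$, and by (F1) it is $V$ itself. It meets $\Soc\Lambda$ in $X_0$, so $W=V+\Soc\Lambda$ has the decomposition \eqref{eq:shape}.

Since $W$ is a $\Vir$-submodule, $Y(V,z)W\subseteq W((z))$, and skew-symmetry gives $Y(W,z)V\subseteq W((z))$. It remains to multiply two simple submodules of $\Lambda$, isomorphic say to $X_m$ and $X_n$. Restricting $Y$ to them and projecting to $\Lambda/W$ yields an intertwining operator of type $\binom{\Lambda/W}{X_m\,X_n}$. If it were non-zero, then by Theorem~\ref{thm:bound} the lowest weight of its image would be $0$ or some $h_k$. The first is impossible because $\Lambda/W$ has no vectors of weight zero. The second would make $X_k$ a subquotient of $\Lambda/W$, contrary to (F3). So $W$ is a subalgebra. Lemma~\ref{lem:DM} with $A=J=\Lambda$ shows that it is of triplet type.
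\end{proof}

\begin{Lemma}\label{lem:ideal}
Let $W$ be a VOA of central charge $c_{p,q}$ with the decomposition \eqref{eq:shape}.
\begin{enumerate}
\item[$(1)$] If $I$ is a simple ideal, then $W$ is of triplet type.
\item[$(2)$] If $W$ is of triplet type, then $I$ is the ideal generated by $X_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $V$ embeds in $\Lambda$, Lemma~\ref{lem:DM} for $\Lambda$ gives $Y(X_0,z)X_0\neq0$. So Lemma~\ref{lem:DM} applies to the ideal $I$ of $W$.

(2) For $\Vir$-submodules $P,Q\subseteq W$, let $P\cdot Q$ be the span of the coefficients of $Y(P,z)Q$. This is again a $\Vir$-submodule, and $P\cdot Q=Q\cdot P$ by skew-symmetry. The ideal generated by $X_0$ is $W\cdot X_0$ \cite[Proposition 4.5.6]{LL}, which equals $X_0\cdot V+X_0\cdot I$. Clearly $X_0\cdot V=X_0$. If $S\subseteq I$ is a simple $\Vir$-submodule, then $X_0\cdot S\subseteq S$ because $X_0\subseteq V$, and $X_0\cdot S\neq0$ by injectivity. So $X_0\cdot S=S$, and $X_0\cdot I=I$.
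\end{proof}

\section{Homomorphisms as characters of a commutative algebra}\label{sec:algebra}

Let $W$ be of triplet type. Write $I=\bigoplus_{n\geq0}M_n\otimes X_n$, where $M_n=\Hom_{\Vir}(X_n,I)$ has dimension $2n+1$. The inclusion $X_0\subseteq V$ identifies $M_0$ with $\C$. Since $I$ is an ideal, Corollary~\ref{cor:bound} gives linear maps $\mu^k_{mn}\colon M_m\otimes M_n\to M_k$ such that
\begin{equation}\label{eq:mu}
Y(a\otimes x,z)(b\otimes y)=\sum_{k=|m-n|}^{m+n}\mu^k_{mn}(a\otimes b)\otimes\Y^k_{mn}(x,z)y
\end{equation}
for $a\in M_m$, $b\in M_n$, $x\in X_m$ and $y\in X_n$. We take $\mu^k_{mn}=0$ if $\Y^k_{mn}=0$. Note that the operators $\Y^k_{mn}$ do not depend on $W$.

\begin{Lemma}\label{lem:mu}
The map $\mu_{mn}=(\mu^k_{mn})_k\colon M_m\otimes M_n\to\bigoplus_{k=|m-n|}^{m+n}M_k$ is an isomorphism. In particular, for $|m-n|\leq k\leq m+n$, the map $\mu^k_{mn}$ is surjective and $\Y^k_{mn}\neq0$.
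\end{Lemma}

\begin{proof}
If $\mu_{mn}(\sum_ia_i\otimes b_i)=0$, then $\sum_iY(a_i\otimes v_m,z)(b_i\otimes v_n)=0$ by \eqref{eq:mu}, and so $\sum_ia_i\otimes b_i=0$. Thus $\mu_{mn}$ is injective. Its source and target both have dimension $(2m+1)(2n+1)$.
\end{proof}

Let $\tW$ be a second VOA of triplet type, with corresponding data $\tY$, $\tI$, $\tM_n$ and $\widetilde\mu_{mn}$. Define
\[
B_n=\Hom(M_n,\tM_n)^*,\qquad B=\bigoplus_{n\geq0}B_n,\qquad\text{so that}\qquad B^*=\Hom_{\Vir}(I,\tI).
\]
An element $f\in B^*$ is thus a sequence of linear maps $f_k\colon M_k\to\tM_k$. By Lemma~\ref{lem:mu}, we can form
\[
\Delta_{mn}(f)=\widetilde\mu_{mn}^{-1}\circ\Biggl(\bigoplus_{k=|m-n|}^{m+n}f_k\Biggr)\circ\mu_{mn}\in\Hom(M_m\otimes M_n,\tM_m\otimes\tM_n)=(B_m\otimes B_n)^*.
\]
We define a bilinear product on $B$ by requiring $f(\xi\eta)=\Delta_{mn}(f)(\xi\otimes\eta)$ for $\xi\in B_m$, $\eta\in B_n$ and all $f\in B^*$. Now $\Delta_{mn}(f)$ vanishes exactly when $f_k=0$ for all $|m-n|\leq k\leq m+n$. Therefore the span of products is
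\begin{equation}\label{eq:BB}
B_mB_n=\bigoplus_{k=|m-n|}^{m+n}B_k.
\end{equation}

Let $\rho\colon I\to\tI\otimes B$ be the $\Vir$-module map characterized by $(\Id\otimes f)\rho(x)=f(x)$ for all $f\in B^*$. We write $\rho(x)=\sum x'\otimes x''$, a finite sum. The product was chosen so that
\begin{equation}\label{eq:rho}
\rho\bigl(Y(x,z)y\bigr)=\sum\tY(x',z)y'\otimes x''y'',\qquad x,y\in I.
\end{equation}
Indeed, replace $x$ and $y$ in \eqref{eq:rho} by $a\otimes x\in M_m\otimes X_m$ and $b\otimes y\in M_n\otimes X_n$, and apply $\Id\otimes f$. By \eqref{eq:mu}, the two sides become
\[
\sum_kf_k\mu^k_{mn}(a\otimes b)\otimes\Y^k_{mn}(x,z)y\qquad\text{and}\qquad\sum_k\widetilde\mu^k_{mn}\bigl(\Delta_{mn}(f)(a\otimes b)\bigr)\otimes\Y^k_{mn}(x,z)y,
\]
and these agree by the definition of $\Delta_{mn}$.

By a \emph{character} of $B$ we mean a unital algebra homomorphism $B\to\C$. Homomorphisms of VOAs are required to preserve the vacuum and conformal vectors.

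\begin{Proposition}\label{prop:B}
The space $B$ is a non-zero commutative, associative, unital algebra generated by $B_1$. Restriction to $I$ is a bijection from the VOA homomorphisms $W\to\tW$ to the characters of~$B$.
\end{Proposition}

\begin{proof}
We use the following cancellation rule. If $\beta$ is a bilinear map from $B\times B$ to a vector space, and
\[
\sum\tY(x',z)y'\otimes\beta(x'',y'')=0\qquad\text{for all }x,y\in I,
\]
then $\beta=0$. Indeed, injectivity of $\tY$ gives $\sum x'\otimes y'\otimes\beta(x'',y'')=0$, and the elements $\sum\psi(x')x''$, for $x\in I$ and $\psi\in\tI^*$, span $B$. The same rule holds for trilinear maps, with $\tY(x',z_1)\tY(y',z_2)u'$ in place of $\tY(x',z)y'$. To see this, apply injectivity first to $\tY(\,\cdot\,,z_1)$ in each coefficient of $z_2$, and then to $\tY(\,\cdot\,,z_2)$.

Since $\rho$ commutes with $L_{-1}$, skew-symmetry in $W$ and $\tW$ together with \eqref{eq:rho} gives
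\[
\rho\bigl(Y(x,z)y\bigr)=\sum e^{zL_{-1}}\tY(y',-z)x'\otimes y''x''=\sum\tY(x',z)y'\otimes y''x''.
\]
Comparing with \eqref{eq:rho} and cancelling, we see that $B$ is commutative.

Next, apply $\rho$ to the locality relation for $Y(x,z_1)Y(y,z_2)u$, where $x,y,u\in I$. Using \eqref{eq:rho} twice and then locality in $\tW$, we obtain, for large $N$,
\[
(z_1-z_2)^N\sum\tY(x',z_1)\tY(y',z_2)u'\otimes\bigl(x''(y''u'')-y''(x''u'')\bigr)=0.
\]
The factor $(z_1-z_2)^N$ can be removed as in Lemma~\ref{lem:DM}, and cancellation gives $\xi(\eta\zeta)=\eta(\xi\zeta)$ in $B$. Hence $(\xi\eta)\zeta=\zeta(\xi\eta)=\xi(\zeta\eta)=\xi(\eta\zeta)$, so $B$ is associative.

Let $e$ be the basis vector of $B_0$ such that $\rho(v_0)=v_0\otimes e$. As $v_0\in V$, the $\Vir$-module map $\rho$ commutes with $Y(v_0,z)$. So \eqref{eq:rho} gives $\sum\tY(v_0,z)y'\otimes(ey''-y'')=0$ for all $y\in I$, and injectivity of $\tY$ shows that $e$ is a unit. By \eqref{eq:BB} and induction,
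\begin{equation}\label{eq:filtration}
\operatorname{span}\{\xi_1\cdots\xi_j\mid 0\leq j\leq N,\ \xi_1,\dots,\xi_j\in B_1\}=B_0\oplus\cdots\oplus B_N.
\end{equation}
In particular $B_1$ generates $B$.

Finally, for $f\in B^*$ and $x,y\in I$, equation \eqref{eq:rho} implies
\[
f\bigl(Y(x,z)y\bigr)-\tY\bigl(f(x),z\bigr)f(y)=\sum\bigl(f(x''y'')-f(x'')f(y'')\bigr)\tY(x',z)y'.
\]
By cancellation, $f$ is a character exactly when the map $f\colon I\to\tI$ respects vertex operators and is the identity on $X_0$. The restriction of a VOA homomorphism has these properties, since a homomorphism is the identity on $V$ and maps socle to socle. Conversely, such an $f$ has a unique linear extension to $W=V+I$ which is the identity on $V$. The extension is a $\Vir$-module map, so it respects $Y(v,z)w$ for $v\in V$ and $w\in W$. By skew-symmetry it also respects $Y(w,z)v$. It is therefore a VOA homomorphism.
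\end{proof}

To identify $B$ when $\tW=W$, we look at the three-dimensional space $M_1$. For $a,b\in M_1$, put
\[
(a,b)=\mu^0_{11}(a\otimes b)\in\C,\qquad[a,b]=\mu^1_{11}(a\otimes b)\in M_1.
\]

\begin{Lemma}\label{lem:form}
The form $(\cdot,\cdot)$ is symmetric and non-degenerate, and $\tau(a_1,a_2,a_3)=(a_1,[a_2,a_3])$ is a non-zero alternating trilinear form.
\end{Lemma}

\begin{proof}
Take the component in $M_k\otimes v_k$ of the skew-symmetry relation for $Y(a\otimes v_1,z)(b\otimes v_1)$. By \eqref{eq:normal} and \eqref{eq:mu}, it says that $\mu^k_{11}(a\otimes b)=(-1)^{h_k}\mu^k_{11}(b\otimes a)$. Here $h_0=(p-1)(q-1)$ is even and $h_1=(2p-1)(2q-1)$ is odd. So $(\cdot,\cdot)$ is symmetric and $[\cdot,\cdot]$ is skew-symmetric. Also $\tau\neq0$, since $\mu^0_{11}$ and $\mu^1_{11}$ are surjective.

Because $\Y^0_{1k}=0$ for $k\neq1$, the $X_0$-component of $Y(a_1\otimes v_1,z_1)Y(a_2\otimes v_1,z_2)(a_3\otimes v_1)$ is
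\[
\tau(a_1,a_2,a_3)\Psi(z_1,z_2),\qquad\text{where }\Psi(z_1,z_2)=\Y^0_{11}(v_1,z_1)\Y^1_{11}(v_1,z_2)v_1.
\]
The series $\Psi\in X_0((z_1))((z_2))$ is non-zero by \eqref{eq:normal}. Locality gives an $N$ such that
\[
\tau(a_1,a_2,a_3)(z_1-z_2)^N\Psi(z_1,z_2)=\tau(a_2,a_1,a_3)(z_1-z_2)^N\Psi(z_2,z_1)
\]
for all $a_1,a_2,a_3$. Thus exchanging the first two arguments multiplies $\tau$ by a scalar, while exchanging the last two multiplies it by $-1$. So $\C\tau$ is the sign representation of the symmetric group $S_3$, and $\tau$ is a non-zero multiple of the determinant. If $(a,\cdot)=0$, then $\tau(a,\cdot,\cdot)=0$, and hence $a=0$.
\end{proof}

Choose an orthonormal basis of $M_1$, so that $\SO(M_1)=\SO_3(\C)\cong\PSL$. Let $R_{2n}$ denote the irreducible rational representation of this group of dimension $2n+1$.

\begin{Proposition}\label{prop:aut}
Let $W$ be of triplet type. Every VOA endomorphism of $W$ is invertible, and the action on $M_1$ gives an isomorphism $\operatorname{Aut}(W)\cong\SO_3(\C)$. Moreover, $M_n\cong R_{2n}$ for all $n\geq0$.
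\end{Proposition}

\begin{proof}
Take $\tW=W$, and choose bases of the remaining $M_n$. Then $\rho$ acts on $M_n\otimes X_n$ by a matrix $t_n$ whose $(2n+1)^2$ entries form a basis of $B_n$, and $f\in B^*$ acts on $M_n$ by the matrix $f(t_n)$. We have $t_0=e$. Put $t=t_1$, and extend $(\cdot,\cdot)$ and $[\cdot,\cdot]$ to $M_1\otimes B$ by $B$-bilinearity. The $X_0$- and $X_1$-components of \eqref{eq:rho} say that
\[
(ta,tb)=(a,b),\qquad[ta,tb]=t[a,b].
\]
So $t$ preserves both $(\cdot,\cdot)$ and $\tau$. By Lemma~\ref{lem:form}, this means $t^{\mathsf T}t=1$ and $\det t=1$. These relations present the coordinate ring of $\SO_3(\C)$, so there is an algebra homomorphism $\theta\colon\C[\SO_3]\to B$ taking the coordinate functions to the entries of $t$.

The polynomials of degree at most $N$ in the coordinate functions are the matrix coefficients of $\bigoplus_{j\leq N}R_2^{\otimes j}$, whose irreducible constituents are $R_0,R_2,\dots,R_{2N}$. They therefore form a space of dimension $\sum_{n\leq N}(2n+1)^2$. By \eqref{eq:filtration}, $\theta$ maps this space onto $B_0\oplus\cdots\oplus B_N$, which has the same dimension. Hence $\theta$ is an isomorphism.

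By Proposition~\ref{prop:B}, $f\mapsto f_1$ is now a bijection from the VOA endomorphisms of $W$ to $\SO_3(\C)$. It respects composition and the identity, which proves the first two claims. The matrix coefficients of the action of $\SO_3(\C)$ on $M_n$ are the entries of $\theta^{-1}(t_n)$. These are regular functions, so $M_n$ is a rational representation. They are linearly independent, so $M_n$ is irreducible. Thus $M_n\cong R_{2n}$.
\end{proof}

We have reached the main result, which is \cite[Theorem 4.6]{MS}.

\begin{Theorem}\label{thm:main}
Let $p,q\in\Z_{\geq2}$ be coprime.
\begin{enumerate}
\item[$(1)$] Up to isomorphism, exactly one VOA $W_{p,q}$ of central charge $c_{p,q}$ has the $\Vir$-module decomposition \eqref{eq:decomp} and has $I_{p,q}=\bigoplus_{n\geq1}(2n-1)\cdot\cL_{2np-1,1}$ as a simple ideal.
\item[$(2)$] We have $\operatorname{Aut}(W_{p,q})\cong\PSL$, and as a $\PSL\times\Vir$-module,
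\[
W_{p,q}\cong(R_0\otimes V_{c_{p,q}})\oplus\bigoplus_{n=2}^\infty R_{2n-2}\otimes\cL_{2np-1,1}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $W$ be of triplet type; such a VOA exists by Proposition~\ref{prop:exist}. By Lemma~\ref{lem:ideal}\,(2), $I$ is an ideal, and we claim that it is simple. A non-zero ideal contained in $I$ is a $\Vir$-submodule, so it has the form $\bigoplus_nK_n\otimes X_n$ with $K_n\subseteq M_n$ and some $K_n\neq0$. The bilinear form $\mu^0_{nn}$ on $M_n$ is non-zero by Lemma~\ref{lem:mu}, and it is invariant under $\operatorname{Aut}(W)$. Since $M_n$ is irreducible by Proposition~\ref{prop:aut}, this form is non-degenerate. So \eqref{eq:mu} gives $K_0\supseteq\mu^0_{nn}(M_n\otimes K_n)\neq0$. The ideal therefore contains $X_0$, and it equals $I$ by Lemma~\ref{lem:ideal}\,(2). This proves existence.

Suppose that $W$ and $\tW$ both satisfy the conditions in (1). They are of triplet type by Lemma~\ref{lem:ideal}\,(1). The algebra $B$ of Proposition~\ref{prop:B} is non-zero, commutative and finitely generated, so it has a character by the Nullstellensatz. Hence there is a homomorphism $W\to\tW$, and by symmetry there is one $\tW\to W$. Both composites are invertible by Proposition~\ref{prop:aut}, so $W\cong\tW$.

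(2) This follows from Proposition~\ref{prop:aut}, since automorphisms fix $V$ pointwise and $X_{n-1}=\cL_{2np-1,1}$.
\end{proof}

\begin{Corollary}
The triplet algebra of \cite{FGST} is the VOA of Theorem~\ref{thm:main}. In particular, its automorphism group is $\PSL$.
\end{Corollary}

\begin{proof}
The algebra of \cite{FGST} is a vertex operator subalgebra of $\Lambda$ with the decomposition \eqref{eq:decomp} \cite{FGST,TW}. It contains $V$, and it contains $\Soc\Lambda$ by a comparison of multiplicities. So it equals $V+\Soc\Lambda$.
\end{proof}

\begin{Remark}
The known decomposition of the screening kernel is used only in this corollary, to match the two definitions. Simplicity of its ideal $I_{p,q}$, proved in \cite{TW} and needed for the corresponding step in \cite{MS}, is here a consequence of Theorem~\ref{thm:main}.
\end{Remark}

\section{Conclusion and outlook}

We have derived the existence, uniqueness and automorphism group of $W_{p,q}$ from an upper bound on fusion rules and the injectivity of vertex operators. Along the way, Lemma~\ref{lem:mu} shows that the bound of Corollary~\ref{cor:bound} is attained. This is weaker than the tensor product formula of \cite[Theorem 2.1]{MS}, and we have not reproved that formula or the other categorical results of \cite{MS}.

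The proof of Proposition~\ref{prop:B} uses little that is special to the Virasoro algebra. It needs injectivity of the vertex operator, and multiplicities that exactly fill the bound given by the fusion rules. It is natural to ask whether these two conditions can be checked directly for the triplet superalgebras considered in \cite{Na-der}, or for higher rank analogues of $W_{p,q}$. In higher rank, the first task would be to find a substitute for the two singular vectors used in Theorem~\ref{thm:bound}.

\begin{thebibliography}{99}\small

\bibitem{ALM} Adamovi\'c D., Lin X., Milas A., ADE subalgebras of the triplet vertex algebra $\mathcal W(p)$: $A$-series, \emph{Commun. Contemp. Math.} \textbf{15} (2013), 1350028.

\bibitem{AM} Adamovi\'c D., Milas A., On $\mathcal W$-algebras associated to $(2,p)$ minimal models and their representations, \emph{Int. Math. Res. Not.} \textbf{2010} (2010), 3896--3934.

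\bibitem{CJORY} Creutzig T., Jiang C., Orosz Hunziker F., Ridout D., Yang J., Tensor categories arising from the Virasoro algebra, \emph{Adv. Math.} \textbf{380} (2021), 107601.

\bibitem{CKM} Creutzig T., Kanade S., McRae R., Gluing vertex algebras, \emph{Adv. Math.} \textbf{396} (2022), 108174.

\bibitem{DeM} Deligne P., Milne J.S., Tannakian categories, in Hodge Cycles, Motives, and Shimura Varieties, \emph{Lecture Notes in Math.}, Vol.~900, Springer, 1982, 101--228.

\bibitem{DM} Dong C., Mason G., On quantum Galois theory, \emph{Duke Math. J.} \textbf{86} (1997), 305--321.

\bibitem{DRY} Dong C., Ren L., Yang C., Hopf actions on vertex algebras, arXiv:2310.08506.

\bibitem{DW} Dong C., Wang H., Hopf actions on vertex operator algebras, arXiv:1803.01253.

\bibitem{EF} Eberle H., Flohr M., Virasoro representations and fusion for general augmented minimal models, arXiv:hep-th/0604097.

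\bibitem{EK} Etingof P., Kazhdan D., Quantization of Lie bialgebras, V, \emph{Selecta Math. (N.S.)} \textbf{6} (2000), 105--130, arXiv:math/9808121.

\bibitem{FF} Feigin B.L., Fuchs D.B., Representations of the Virasoro algebra, in Representation of Lie Groups and Related Topics, Gordon and Breach, 1990, 465--554.

\bibitem{FGST} Feigin B.L., Gainutdinov A.M., Semikhatov A.M., Tipunin I.Yu., Logarithmic extensions of minimal models: characters and modular transformations, \emph{Nuclear Phys. B} \textbf{757} (2006), 303--343.

\bibitem{FHL} Frenkel I.B., Huang Y.-Z., Lepowsky J., On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} \textbf{104} (1993), no.~494.

\bibitem{IK} Iohara K., Koga Y., Representation Theory of the Virasoro Algebra, Springer, 2011.

\bibitem{KW} Kazhdan D., Wenzl H., Reconstructing monoidal categories, in I.M.~Gelfand Seminar, \emph{Adv. Soviet Math.}, Vol.~16, Part 2, Amer. Math. Soc., 1993, 111--136.

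\bibitem{Ke} Kent A., Projections of Virasoro singular vectors, \emph{Phys. Lett. B} \textbf{278} (1992), 443--448, arXiv:hep-th/9204098.

\bibitem{LL} Lepowsky J., Li H., Introduction to Vertex Operator Algebras and Their Representations, Birkh\"auser, 2004.

\bibitem{Li} Li H., Simple vertex operator algebras are nondegenerate, \emph{J. Algebra} \textbf{267} (2003), 199--211, arXiv:math/0204309.

\bibitem{MS-Kac} McRae R., Sopin V., Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge, arXiv:2302.08907.

\bibitem{MS} McRae R., Sopin V., A tensor category construction of the $W_{p,q}$ triplet vertex operator algebra and applications, \emph{SIGMA} \textbf{22} (2026), 012, arXiv:2508.18895.

\bibitem{Mi} Milas A., Fusion rings for degenerate minimal models, \emph{J. Algebra} \textbf{254} (2002), 300--335, arXiv:math/0003225.

\bibitem{Na-proj} Nakano H., Projective covers of the simple modules for the triplet $W$-algebra $\mathcal W_{p_+,p_-}$, arXiv:2305.12448.

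\bibitem{Na-der} Nakano H., Derivations on the triplet $W$-algebras with $\mathfrak{sl}_2$-symmetry, arXiv:2604.25729.

\bibitem{TW} Tsuchiya A., Wood S., On the extended $W$-algebra of type $\mathfrak{sl}_2$ at positive rational level, \emph{Int. Math. Res. Not.} \textbf{2015} (2015), 5357--5435.

\bibitem{Wa} Wang W., Rationality of Virasoro vertex operator algebras, \emph{Int. Math. Res. Not.} \textbf{1993} (1993), 197--211.

\end{thebibliography}

\end{document}
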